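\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[The discrete Ball inequality]{A short proof of the discrete analog of Ball's integral inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a probability density on the line that is bounded by the larger of $e^{-\pi^2x^2/3}$ and $1/9$ has $L^s$ norm at most that of $e^{-\pi x^2}$, for every $s\geq 1$. This gives a short proof of the inequality of Melbourne and Roberto for the $L^p$ norms of the Dirichlet kernel, and also of Ball's integral inequality. All exponents and all lengths of the kernel are treated at once, without distribution functions or transport maps.
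\end{abstract}

\maketitle

\section{Introduction}

We begin with the function whose norms we wish to estimate.

\begin{defn}[Dirichlet kernel]
For an integer $n\geq 2$, the normalized Dirichlet kernel of length $n$ is
\[
D_n(x)\coloneqq\frac{\sin(n\pi x)}{n\sin(\pi x)},\qquad |x|\leq\frac12,
\]
with $D_n(0)=1$. Its restriction to $|x|\leq 1/n$ is the \emph{main lobe}, and the rest forms the \emph{side lobes}.
\end{defn}

The continuous counterpart of $D_n$ is the subject of Ball's integral inequality,
\begin{equation}\label{eq:ball}
\int_{\mathbb{R}}\left|\frac{\sin(\pi x)}{\pi x}\right|^p dx\leq\sqrt{\frac2p},\qquad p\geq 2,
\end{equation}
on which his proof of the cube slicing theorem rests \cite{ball}. For large $p$ it is enough to bound the main lobe by a Gaussian and to estimate the side lobes crudely. The difficulty lies near $p=2$, where \eqref{eq:ball} is an equality. Ball handled that range with series expansions. Nazarov and Podkorytov \cite{NP} later proved \eqref{eq:ball} by showing that two distribution functions cross only once, and Melbourne and Roberto \cite{MR} by showing that a transport map is a contraction. Recently, Tang and Tkocz \cite{TT1,TT2} found simple proofs of cube slicing, which avoid \eqref{eq:ball} rather than prove it.

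Both the crossing argument and the transport argument require information on how the mass of the side lobes is spread out. The following lemma shows that it suffices to know their height. Throughout the paper we put
\[
f(x)\coloneqq e^{-\pi^2x^2/3},
\]
and integrals without limits are over $\mathbb{R}$, against the Lebesgue measure.

\begin{lem}\label{lem:comparison}
Let $g\colon\mathbb{R}\to[0,\infty)$ be measurable, with $\int g\leq 1$ and $g\leq\max(f,\frac19)$. Then
\[
\int g^s\leq\frac1{\sqrt s},\qquad s\geq 1,
\]
and the inequality is strict if $\int g<1$.
\end{lem}

Inequality \eqref{eq:ball} follows at once. Our main application is a new proof of its discrete analog, from which Melbourne and Roberto deduce a sharp bound on the number of lattice points in a diagonal slice of a box.

\begin{thm}[{Melbourne--Roberto \cite[Theorem 1.7]{MR}}]\label{thm:main}
For every real $p\geq 2$ and every integer $n\geq 2$,
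\[
\int_{-1/2}^{1/2}\left|\frac{\sin(n\pi x)}{n\sin(\pi x)}\right|^p dx<\sqrt{\frac{2}{p\,(n^2-1)}}.
\]
\end{thm}

Xu, Madiman and Melbourne \cite{XMM} had obtained the case $n\geq 6$ by the method of \cite{NP}. Before that, Mattner and Roos \cite{MaRo} had bounded the maximal probabilities of convolution powers of discrete uniform laws, which covers the even integers $p$. The only proof of the full statement that we know of is the one in \cite{MR}. It bounds the derivative of a transport map onto a truncated Gaussian on three separate ranges, treats $n=2,3,4,5$ individually, and uses estimates of the error function together with several numerical evaluations.

The proof below uses Parseval's identity, Euler's product for the sine, Jensen's inequality, and the two numerical facts $\pi>3.14$ and $\log 9>13/6$. It also yields a sharper bound (Remark \ref{rem:sharper}). It is tailored to power functions, and does not recover the comparison in the convex order through which Theorem \ref{thm:main} is reached in \cite{MR}.

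\tableofcontents

\section{Truncation and Gaussian comparison}

In this section we prove Lemma \ref{lem:comparison}. We subtract from $g^s$ the multiple of $g$ that makes the difference non-positive wherever $g\leq 1/9$, so that only a Gaussian integral is left. Subtracting such a multiple is the standard device behind the single crossing lemmas of \cite{KN,NP}. Here it is applied pointwise, at a level fixed in advance. We write $[a]^+=\max(a,0)$.

\begin{proof}[Proof of Lemma \ref{lem:comparison}]
Put $r=s-1$, $\lambda=1/9$, $L=\log 9$ and $c=\int f=\sqrt{3/\pi}$, so that $\int f^s=c/\sqrt s$. At every point,
\begin{equation}\label{eq:pointwise}
g^s-\lambda^r g\;\leq\; f\,[f^r-\lambda^r]^+\;\leq\; f^s-\lambda^r f+r\lambda^r f\,[\log(\lambda/f)]^+ .
\end{equation}
The first inequality holds because its left side is non-positive where $g\leq\lambda$, while elsewhere $\lambda<g\leq f$. The second is an equality where $f\geq\lambda$, and elsewhere it is $1-y\leq\log(1/y)$ with $y=(f/\lambda)^r$.

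To integrate the last term, substitute $f(x)=\lambda e^{-v}$, that is, $|x|=\sqrt{3(L+v)}/\pi$:
\[
\int f\,[\log(\lambda/f)]^+
=\frac{\sqrt3}{9\pi}\int_0^\infty\frac{v}{\sqrt{L+v}}\,e^{-v}\,dv
\leq\frac{\sqrt3}{9\pi\sqrt{L+1}}<\frac1{27}.
\]
We used Jensen's inequality for the concave function $\frac{v}{\sqrt{L+v}}=\sqrt{L+v}-\frac{L}{\sqrt{L+v}}$, and then $L>2$ and $\pi>3$. Integrating \eqref{eq:pointwise} therefore gives
\begin{equation}\label{eq:integrated}
\int g^s\leq\frac{c}{\sqrt s}+9^{-r}\left(\int g-c+\frac r{27}\right).
\end{equation}
Now $1-c>\frac1{45}$ and $\log 9>\frac{13}6$.\footnote{The first inequality is equivalent to $\pi>6075/1936=3.137\ldots$. For the second, $\log 9=4\operatorname{artanh}\frac12>4\left(\frac12+\frac1{24}\right)=\frac{13}{6}$.} Using $1+y\leq e^y$ twice, we obtain
\[
9^{-r}\left(1-c+\frac r{27}\right)
\leq(1-c)\,e^{-13r/6}\left(1+\frac{5r}3\right)
\leq(1-c)\,e^{-r/2}
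\leq\frac{1-c}{\sqrt s}.
\]
Together with \eqref{eq:integrated}, this gives $\int g^s\leq\frac1{\sqrt s}-9^{-r}\left(1-\int g\right)$, which proves both assertions.
\end{proof}

\section{Ball's integral inequality and its discrete analog}

We now apply Lemma \ref{lem:comparison}, first in the continuous setting and then to the Dirichlet kernel. In both cases the main lobe is controlled by Euler's product, as in \cite{NP,XMM,MR}. Since $\sum_{k\geq1}k^{-2}=\pi^2/6$,
\begin{equation}\label{eq:euler}
h(t)\coloneqq e^{t^2/6}\,\frac{\sin t}{t}=\prod_{k=1}^\infty\left(1-\frac{t^2}{\pi^2k^2}\right)e^{t^2/(\pi^2k^2)} .
\end{equation}
The function $(1-y)e^y$ is non-negative and non-increasing on $[0,1]$. Hence $h$ is non-negative and non-increasing on $[0,\pi]$, with $h(0)=1$.

\subsection{The continuous inequality}

Let $g(x)=\left(\frac{\sin(\pi x)}{\pi x}\right)^2$, so that $\int g=1$ by Plancherel's theorem. For $|x|\leq1$ we have $g(x)=h(\pi|x|)^2f(x)\leq f(x)$, and for $|x|>1$ we have $g(x)\leq\pi^{-2}<1/9$. Lemma \ref{lem:comparison} with $s=p/2$ gives \eqref{eq:ball}.

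\subsection{The Dirichlet kernel: proof of Theorem \ref{thm:main}}

After a rescaling, the same argument applies to $D_n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $N=\sqrt{n^2-1}$. Let $g(x)=D_n(x/N)^2$ for $|x|\leq N/2$, and $g(x)=0$ otherwise. Since $|D_n(x)|=\frac1n\left|\sum_{k=0}^{n-1}e^{2\pi ikx}\right|$, Parseval's identity gives $\int g=N/n<1$. By Lemma \ref{lem:envelope} below, applied with $t=\pi|x|/N$, we have $g\leq\max(f,\frac19)$. Lemma \ref{lem:comparison} with $s=p/2$ then yields
\[
N\int_{-1/2}^{1/2}|D_n(x)|^p\,dx=\int g^{p/2}<\sqrt{\frac2p}.\qedhere
\]
\end{proof}

It remains to prove the pointwise bound. Its Gaussian part is known, see \cite{MaRo,XMM,MR}.

\begin{lem}\label{lem:envelope}
For every integer $n\geq2$ and $0<t\leq\pi/2$,
\[
\left|\frac{\sin(nt)}{n\sin t}\right|\leq\max\left(e^{-(n^2-1)t^2/6},\,\frac13\right).
\]
\end{lem}

\begin{proof}
If $t\leq\pi/n$, then the function in \eqref{eq:euler} satisfies $0\leq h(nt)\leq h(t)$. This reads
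\[
0\leq\frac{\sin(nt)}{n\sin t}\leq e^{-(n^2-1)t^2/6}.
\]
If $t>\pi/n$, then $n\geq3$. Put $\theta=\min(nt/3,\pi/2)\in[\pi/3,\pi/2]$. Either $3\theta=nt$ or $|\sin(3\theta)|=1$, so
\[
|\sin(nt)|\leq|\sin(3\theta)|=(4\sin^2\theta-3)\sin\theta\leq\sin\theta\leq\frac n3\sin\frac{3\theta}n\leq\frac n3\sin t .
\]
The last two steps use that the sine is concave and increasing on $[0,\pi/2]$, together with $3/n\leq1$ and $3\theta/n\leq t$.
\end{proof}

\begin{remark}\label{rem:sharper}
Applying \eqref{eq:integrated} to the same function $g$ gives, for all $p\geq2$ and $n\geq2$,
\[
\sqrt{n^2-1}\int_{-1/2}^{1/2}|D_n(x)|^p\,dx
\leq\sqrt{\frac6{\pi p}}+3^{2-p}\left(\sqrt{1-\frac1{n^2}}-\sqrt{\frac3\pi}+\frac{p-2}{54}\right).
\]
For each $n$, this is an equality at $p=2$, and by Laplace's method the ratio of the two sides tends to $1$ as $p\to\infty$.
\end{remark}

\end{document}
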